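\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Equations preserving quasiconvexity]{A characterization of the fully nonlinear nonlocal parabolic equations that preserve quasiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a fully nonlinear parabolic equation with a monotone nonlocal term to preserve quasiconvexity in space. At points where a convex level set has a vanishing principal curvature, the operator must depend on the Hessian only through its tangential part, and the normal velocity must be jointly concave in $1/|\nabla u|$ and the remaining radii of curvature. This sharpens a theorem of Kagaya, Liu and Mitake and removes its positivity and coercivity assumptions. When the condition is violated, quasiconvexity can be lost instantly. For non-monotone nonlocal terms we prove preservation for nondegenerate Lipschitz solutions, and we show by an example that it fails in general.
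\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. We consider the Cauchy problem
\begin{align}
&u_t+F(u,\nabla u,\nabla^2u,K\cap\{u(\cdot,t)<u(x,t)\})=0&&\text{in }\R^n\times(0,\infty),\label{E}\\
&u(\cdot,0)=u_0&&\text{in }\R^n,\label{I}
\end{align}
for uniformly continuous data $u_0\in UC(\R^n)$. The set $K\subset\R^n$ is compact unless we say otherwise. We write $\bS^n$ for the symmetric matrices, $m$ for the Lebesgue measure, and $\cB_K$ for the measurable subsets of $K$ with the distance $m(A\triangle A')$. Throughout, $F:\R\times(\R^n\setminus\{0\})\times\bS^n\times\cB_K\to\R$ is continuous.

A function is \emph{quasiconvex} if its sublevel sets are convex. Our aim is to determine exactly those $F$ for which $u(\cdot,t)$ inherits this property from $u_0$.

Cardaliaguet \cite{C} gave sufficient conditions for nonlocal geometric flows. Kagaya, Liu and Mitake \cite{KLM} treated operators that need not be geometric. Their framework, which we keep, consists of the following assumptions.
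\begin{enumerate}
\item[(F1)] $F(r,p,X,A)$ is nondecreasing in $r$ and nonincreasing in $X$.
\item[(F2)] For each $R>0$, $F$ is bounded on $\{0<|p|\le R,\ |X|\le R\}$, uniformly in $r$ and $A$.
\item[(F3)] For each $R>0$, $F$ is uniformly continuous in $A$, uniformly in $r$, $X$ and $0<|p|\le R$.
\item[(F4)] $F(r,p,X,A)\le F(r,p,X,A')$ if $A\subset A'$.
\item[(F5)] There is a modulus $\omega$ such that\footnote{The two terms on the left are interchanged in the statement of (F5) in \cite{KLM}. We use the order in which the condition is applied there. All references to \cite{KLM} are to its arXiv version.}
\[
F(r,p_2,X_2,A)-F(r,p_1,X_1,A)\le\omega\Big(\frac{|Z||p_1-p_2|}{\min\{|p_1|,|p_2|\}}+|p_1-p_2|+\alpha\Big)
\]
whenever $\alpha\ge0$, $Z\in\bS^n$ and
\[
\begin{pmatrix}X_1&0\\0&-X_2\end{pmatrix}\le\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}+\alpha\begin{pmatrix}I&I\\I&I\end{pmatrix}.
\]
\item[(F6)] For some $\mu\in C(\R)$, $F(r,p,X,A)\to\mu(r)$ as $(p,X)\to(0,0)$, uniformly in $r$ and $A$.
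\end{enumerate}
Under (F1)--(F6), the problem has a unique viscosity solution whose spatial modulus of continuity is at most that of $u_0$ \cite[Theorem 3.3]{KLM}. The main theorem of \cite{KLM} states that this solution remains quasiconvex if it is coercive in space, if $u\ge c_0>0$, and if a further condition (F7) holds. That condition requires the equation satisfied by $u^q$ to be concave in the unknown and its Hessian for all large $q$; see Section \ref{sec:F7}.

We replace (F7) by a condition that is also necessary. Write $X[\xi]=\langle X\xi,\xi\rangle$, and let $P_p$ be the orthogonal projection onto $p^\perp$. We call $X\in\bS^n$ \emph{$p$-flat} if $X[\cdot]$ is nonnegative on $p^\perp$ and vanishes at some nonzero vector of $p^\perp$. For a subspace $E\subset\R^n$, let $\bS_+(E)$ be the cone of positive definite symmetric maps $W:E\to E$. We regard $W^{-1}$ as an element of $\bS^n$ that vanishes on $E^\perp$. We say that \emph{{\rm(Q)} holds at $(r,A)$} if both of the following are true.
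\begin{enumerate}
\item[(Q1)] $F(r,p,X,A)=F(r,p,P_pXP_p,A)$ whenever $p\ne0$ and $X$ is $p$-flat.
\item[(Q2)] For each orthonormal pair $\nu,e\in\R^n$, the function
\[
(\rho,W)\mapsto\rho\,F\Big(r,\frac\nu\rho,\frac{W^{-1}}\rho,A\Big)
\]
is concave on $(0,\infty)\times\bS_+(\{\nu,e\}^\perp)$.
\end{enumerate}
If $n=2$, the variable $W$ is absent and $W^{-1}$ means $0$. The function in (Q2) is the outward velocity of a level set that has normal $\nu$, is straight in the direction $e$, has radii of curvature $W$ in the other directions, and along which $|\nabla u|=1/\rho$. Finally, put
\[
\cC_K=\{K\cap D:\ D\subset\R^n\text{ convex}\}.
\]

\begin{thm}[Characterization]\label{thm:main}
Assume {\rm(F1)--(F6)}. The following are equivalent.
\begin{enumerate}
\item[(i)] For every quasiconvex $u_0\in UC(\R^n)$, the solution of \eqref{E}, \eqref{I} is quasiconvex in space for all $t\ge0$.
\item[(ii)] Condition {\rm(Q)} holds at every $(r,A)\in\R\times\cC_K$.
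\end{enumerate}
\end{thm}

Both implications hold in stronger forms, in which (F5) is replaced by the following consequence of it (Lemma \ref{lem:F5}).
\begin{enumerate}
\item[(F5$'$)] The functions $F(r,\cdot,\cdot,A)$, $(r,A)\in\R\times\cB_K$, are equicontinuous on compact subsets of $(\R^n\setminus\{0\})\times\bS^n$. Moreover, for each $\eta>0$ there is $C_\eta$ such that, for all arguments and all $\alpha\ge0$,
\begin{equation}\label{U}
F(r,p,X-\alpha I,A)\le F(r,p,X,A)+\eta(1+|p|)+C_\eta\alpha.
\end{equation}
\end{enumerate}
Solutions are always taken to be uniformly continuous in space; see Definition \ref{def:sol}.

\begin{thm}[Quasiconvexity preserving]\label{thm:suff}
Let $K\subset\R^n$ be any measurable set, and assume {\rm(F1), (F2), (F5$'$), (F6)}. Let $u$ be a solution on $\R^n\times[0,T]$ with $u_0$ quasiconvex. Suppose that {\rm(Q)} holds at $(r,A)$ for all $r$ in the range of $u$ and all $A\in\cC_K$. Suppose also that either {\rm(F4)} holds, or
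\begin{enumerate}
\item[(L)] there are $L,L'>0$ such that $u$ is $L$-Lipschitz in $x$ and
\begin{gather}
|F(r,p,X,A)-F(r,p,X,A')|\le L'\,m(A\triangle A')\quad\text{if }0<|p|\le L,\notag\\
m(K\cap\{r_1<u(\cdot,t)<r_2\})\le L'(r_2-r_1)\quad\text{if }r_1<r_2,\ 0<t<T.\label{nondeg}
\end{gather}
\end{enumerate}
Then $u(\cdot,t)$ is quasiconvex for all $t\in[0,T]$.
\end{thm}

\begin{thm}[Quasiconvexity breaking]\label{thm:nec}
Let $K$ be compact, and assume {\rm(F1), (F2), (F5$'$)}. Suppose that {\rm(Q)} fails at some $(r,A)\in\R\times\cC_K$, and let $\ep>0$. Then there is a Lipschitz quasiconvex $u_0\ge r-\ep$, with $\liminf_{|x|\to\infty}u_0(x)/|x|>0$, such that every solution with initial value $u_0$ fails to be quasiconvex for all sufficiently small $t>0$.
\end{thm}

Condition (F7) implies (Q), and the converse is false (Sections \ref{sec:F7}--\ref{sec:geo}). Theorem \ref{thm:suff} therefore contains \cite[Theorem 1.1]{KLM}, and it needs neither positivity nor coercivity.

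It also bears on two questions raised in \cite{KLM}, on unbounded $K$ and on non-monotone equations. In these two cases it is a statement about a given solution, and we make no claim of existence. The bound \eqref{nondeg} holds, for instance, if $K$ is compact and $u$ is $C^1$ with $\nabla u\neq0$ on $K\times[0,T]$. Lower gradient bounds play a similar role in the uniqueness theory of \cite{BLM}. Section \ref{sec:nonmon} shows that \eqref{nondeg} cannot be dropped, even under (F7).

By Theorem \ref{thm:nec}, no equation in our class that diffuses in the direction of $\nabla u$ at $\nabla u$-flat Hessians preserves quasiconvexity, whatever its lower order terms. In particular, the assertion on viscous Hamilton--Jacobi equations in \cite[Section 5.3]{KLM} does not hold for $n\ge 2$; see Section \ref{sec:ql}.

Let us describe other related work. A first order variant of \cite{KLM}, without the set $K$, is given in \cite{KLM2}. For ordinary convexity, necessary and sufficient conditions are due to Janson and Tysk \cite{JT} and to Lions and Musiela \cite{LM}. The loss of quasiconcavity under the heat flow was found in \cite{IS}; see also \cite{CW}. The papers \cite{IST,IPS} fix the equation and classify the convexity properties it preserves. Recent preservation results for planar geometric equations and for first order Neumann problems appear in \cite{ST} and \cite{LL}.

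The closest precedent for (Q2) is the work of Andrews, McCoy and Zheng \cite{AMZ} on smooth hypersurfaces contracting by a smooth, symmetric, homogeneous function of the principal curvatures. Under suitable nondegeneracy, they identified inverse concavity on the boundary of the positive cone as the criterion for preserving convexity. Condition (Q2) extends that criterion to nonsmooth, anisotropic and nonlocal equations in which different level sets interact through $|\nabla u|$.

Our proof of Theorem \ref{thm:suff} is a concavity maximum principle in the tradition of \cite{Ko,GGIS}. The harmonic mean of Hessians comes from \cite{ALL}. The variable $1/|\nabla u|$ comes from the theory of quasiconcave envelopes \cite{CS,BLS}. Our smoothing of the maximum is an exponential version of the power means in \cite{KLM}. To get by with a condition on $p$-flat matrices alone, we test quasiconvexity on a large number of points and let their weights vary. A penalty makes all weights small, so the tangential Hessians at these points are almost nonnegative. A variation of the weights then supplies the straight direction $e$. No comparison principle is used.

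Section \ref{sec:pre} collects preliminary facts. Theorems \ref{thm:suff} and \ref{thm:nec} are proved in Sections \ref{sec:suff} and \ref{sec:nec}. Section \ref{sec:app} contains the comparison with (F7) and several examples.

\section{Preliminaries}\label{sec:pre}

We use the notion of solution of \cite{KLM}, written with the parabolic semijets $P^{2,\pm}$ of \cite{CIL}. The lower and upper semicontinuous envelopes $F_*$ and $F^*$ agree with $F$ where $p\ne0$.

\begin{defn}[Solutions]\label{def:sol}
A solution on $\R^n\times[0,T]$ is a continuous function $u$ with $u(\cdot,0)=u_0$ and $|u(x,t)-u(y,t)|\le\omega_u(|x-y|)$ for some modulus $\omega_u$, such that for $(x,t)\in\R^n\times(0,T)$ and $r=u(x,t)$,
\begin{align*}
a+F_*(r,p,X,K\cap\{u(\cdot,t)<r\})&\le0\quad\text{for }(a,p,X)\in P^{2,+}u(x,t),\\
a+F^*(r,p,X,K\cap\{u(\cdot,t)\le r\})&\ge0\quad\text{for }(a,p,X)\in P^{2,-}u(x,t).
\end{align*}
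\end{defn}

We take for $\omega_u$ the least nondecreasing modulus. It is subadditive, so for each $\eta>0$ there is $L_\eta$ with $\omega_u(\sigma)\le\eta+L_\eta\sigma$ for all $\sigma\ge0$.

\begin{lem}\label{lem:F5}
Conditions {\rm(F1)} and {\rm(F5)} imply {\rm(F5$'$)}.
\end{lem}
\begin{proof}
Let $\alpha>0$ and $X_1\le X_2+\alpha I$. Then
\begin{align*}
X_1[\xi]-X_2[\zeta]&\le\langle X_2(\xi-\zeta),\xi+\zeta\rangle+\alpha|\xi|^2\\
&\le\Big(\frac{|X_2|^2}{2\alpha}+\frac\alpha2\Big)|\xi-\zeta|^2+\alpha|\xi+\zeta|^2,
\end{align*}
so (F5) applies with $Z=(|X_2|^2/(2\alpha)+\alpha/2)I$. Taking first $\alpha$ and then $|p_1-p_2|$ small gives the equicontinuity. Taking $p_1=p_2$ gives $F(r,p,X-\alpha I,A)\le F(r,p,X,A)+\omega(\alpha)$. Iterating this with a step $\alpha_0$ such that $\omega(\alpha_0)\le\eta$, we obtain \eqref{U} with $C_\eta=\eta/\alpha_0$.
\end{proof}

\begin{lem}[Continuity in time]\label{lem:time}
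Assume {\rm(F2)}, and let $u$ be a solution on $\R^n\times[0,T]$. For each $\eta>0$ there is $C$ such that $|u(x,t)-u(x,s)|\le2\eta+C|t-s|$ for all $x,t,s$.
\end{lem}
\begin{proof}
Fix $x$ and $s<T$, and let $\psi(y)=((L_\eta+1)^2|y-x|^2+\eta^2)^{1/2}$. By (F2) there is $C$, independent of $x$ and $s$, with $C+F_*(r,\nabla\psi,\nabla^2\psi,A)>0$ for all $y,r,A$. For $\gamma>0$, the function
\[
u(y,t)-\psi(y)-C(t-s)-\gamma/(T-t)
\]
attains its maximum over $\R^n\times[s,T)$. By the subsolution property it does so at $t=s$, where it is at most $u(x,s)+\eta$. Taking $y=x$ and $\gamma\to0$ gives $u(x,t)\le u(x,s)+2\eta+C(t-s)$. The lower bound is symmetric.
\end{proof}

Call a continuous function $H(p,X)$ \emph{admissible} if it is nonincreasing in $X$ and satisfies \eqref{U}, (Q1) and (Q2), with $H$ in place of $F(r,\cdot,\cdot,A)$. For fixed constants $C_\eta$, this class is closed under locally uniform convergence.

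\begin{lem}[Tangential comparison]\label{lem:tan}
Let $H$ be admissible, $p\ne0$, $\alpha\ge0$, $\eta>0$, and let $B$ be $p$-flat. Then
\begin{align*}
X\ge B-\alpha I\ \text{ on }p^\perp\quad&\Longrightarrow\quad H(p,X)\le H(p,B)+\eta(1+|p|)+C_\eta\alpha,\\
X\le B+\alpha I\ \text{ on }p^\perp\quad&\Longrightarrow\quad H(p,X)\ge H(p,B)-\eta(1+|p|)-C_\eta\alpha.
\end{align*}
\end{lem}
\begin{proof}
In the first case let $X'=X+\alpha I$ and $X''=X'-P_p(X'-B)P_p$. Then $X''\le X'$ and $P_pX''P_p=P_pBP_p$. Hence $H(p,X')\le H(p,X'')=H(p,B)$ by (Q1), and \eqref{U} concludes. The second case is symmetric.
\end{proof}

\begin{lem}[Bounds in terms of $\mu$]\label{lem:mu}
Assume {\rm(F1), (F2), (F5$'$), (F6)}. For each $\eta>0$ there is $C'_\eta$ such that the following hold for all $r$, $A$ and $\alpha\ge0$.
\begin{enumerate}
\item[(i)] If $|p|\le1$ and $X\le\alpha I$, then $F_*(r,p,X,A)\ge\mu(r)-\eta-C'_\eta(|p|+\alpha)$.
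\item[(ii)] If $X\ge-\alpha I$, then $F^*(r,0,X,A)\le\mu(r)+\eta+C'_\eta\alpha$.
\item[(iii)] If {\rm(Q)} holds at $(r,A)$, $p\ne0$ and $X\ge-\alpha I$ on $p^\perp$, then
\[
F(r,p,X,A)\le\mu(r)+\eta+C'_\eta(|p|+\alpha).
\]
\end{enumerate}
\end{lem}
\begin{proof}
By (F2) and (F6), for each $\eta$ there is $C$ with $|F(r,p,0,A)-\mu(r)|\le\eta+C|p|$ for $0<|p|\le2$. Together with (F1), \eqref{U} and the continuity of $\mu$, this gives (i) and (ii) after renaming $\eta$.

For (iii), fix a unit vector $\nu$. Letting $W^{-1}\to0$ in (Q2), we see that $\rho F(r,\nu/\rho,0,A)$ is concave in $\rho$. Equivalently, $g(s)=F(r,s\nu,0,A)-\mu(r)$ is concave on $(0,\infty)$. By (F6), $g(0+)=0$ and $g\le\eta$ on $(0,s_\eta]$, where $s_\eta$ is independent of $r,\nu,A$. Concavity gives $g(s)\le\eta+\eta s/s_\eta$ for all $s>0$. Now apply Lemma \ref{lem:tan} with $B=0$.
\end{proof}

We also need the Crandall--Ishii lemma \cite[Theorem 8.3]{CIL}, with its free parameter equal to $1$. Let $w_0,\dots,w_N$ be continuous, let $\varphi$ be smooth, and let $\sum_iw_i(x_i,t)-\varphi(x_0,\dots,x_N,t)$ have a local maximum at some point. Assume that near this point the time components of the superjets of each $w_i$ are bounded above whenever the other components are bounded. Then, at this point, there are $(b_i,\nabla_{x_i}\varphi,Z_i)\in\ol P{}^{2,+}w_i$ with
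\begin{equation}\label{CI}
\sum_ib_i=\varphi_t,\qquad-(1+|\cA|)I\le\diag(Z_0,\dots,Z_N)\le\cA+\cA^2.
\end{equation}
Here $\cA$ is the spatial Hessian of $\varphi$ and $|\cA|$ is its operator norm.

\section{Quasiconvexity preserving}\label{sec:suff}

We begin with the algebraic inequality that expresses condition (Q).

\begin{lem}[Key inequality]\label{lem:key}
Let $H$ be admissible, let $p\ne0$, and let $e\in p^\perp$ be a unit vector. Let $\lambda,\theta\in(0,1)^N$ satisfy $\sum_i\lambda_i=\sum_i\theta_i=1$, and put $p_i=(\lambda_i/\theta_i)p$. Let $\kappa>0$ and $X,X_1,\dots,X_N\in\bS^n$. Suppose that $\theta_iX_i\ge-\kappa\lambda_iI$ on $p^\perp$, and that
\begin{equation}\label{keyhyp}
X[\zeta]\le\sum_i\theta_iX_i[\xi_i]+\kappa\Big(|\zeta|^2+\sum_i\lambda_i|\xi_i|^2\Big)
\end{equation}
whenever $\zeta,\xi_i\in p^\perp$ and $\zeta-\sum_i\lambda_i\xi_i\in\R e$. Then, for every $\eta>0$,
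\[
\sum_i\theta_iH(p_i,X_i)-H(p,X)\le2\eta(1+|p|)+3C_\eta\kappa.
\]
\end{lem}
\begin{proof}
Let $\rho=1/|p|$ and $\rho_i=1/|p_i|$. Then $\lambda_i\rho_i=\theta_i\rho$, so $\sum_i\lambda_i\rho_i=\rho$. The forms $B_i=\rho_iX_i+2\kappa\rho I$ are positive definite on $p^\perp$. With $E=\{p,e\}^\perp$, define $W_i\in\bS_+(E)$ by
\[
W_i^{-1}[\xi]=\min_{s\in\R}B_i[\xi+se]\qquad(\xi\in E),
\]
and put $W=\sum_i\lambda_iW_i$. Since $B_i\ge W_i^{-1}$ on $p^\perp$, we have
\begin{equation}\label{k1}
X_i\ge W_i^{-1}/\rho_i-2\kappa(\lambda_i/\theta_i)I\quad\text{on }p^\perp.
\end{equation}
Given $\zeta\in p^\perp$, let $\xi$ be its projection onto $E$. Take $\xi_i=W_iW^{-1}\xi+s_ie$, with $s_i$ chosen to minimize $B_i[\xi_i]$. Then $\zeta-\sum_i\lambda_i\xi_i\in\R e$ and
\[
\sum_i\lambda_iB_i[\xi_i]=\sum_i\lambda_iW_i[W^{-1}\xi]=W^{-1}[\zeta].
\]
Thus \eqref{keyhyp} gives
\begin{equation}\label{k2}
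X\le W^{-1}/\rho+\kappa I\quad\text{on }p^\perp.
\end{equation}
By (Q2),
\[
\sum_i\theta_iH(p_i,W_i^{-1}/\rho_i)=\frac1\rho\sum_i\lambda_i\rho_iH(p_i,W_i^{-1}/\rho_i)\le H(p,W^{-1}/\rho).
\]
It remains to apply Lemma \ref{lem:tan} to \eqref{k1} and \eqref{k2}, and to note that $\sum_i\theta_i|p_i|=|p|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
We use (F4) or (L) only through the following property, which holds with $\Lambda=0$ or $\Lambda=(L')^2$, respectively. If $0<t<T$, $r'<r''$ and
\[
K\cap\{u(\cdot,t)\le r'\}\subset A\subset A'\subset K\cap\{u(\cdot,t)<r''\},
\]
then
\begin{equation}\label{M}
F(r,p,X,A)\le F(r,p,X,A')+\Lambda(r''-r')
\end{equation}
for all $r$, $X$ and all $p\neq0$ that occur in a semijet of $u$. Put $b(t)=\exp(2\Lambda t)$.

Suppose that the conclusion is false. By continuity, it fails at some $t^*\in(0,T)$. Then there are a point $x^*$ on a segment $[y_1^*,y_2^*]$ and constants $\gamma,\Theta_0>0$ with
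\[
\frac{u(x^*,t^*)-\max\{u(y_1^*,t^*),u(y_2^*,t^*)\}}{b(t^*)}-\frac\gamma{T-t^*}\ge\Theta_0.
\]
Fix $\chi(z)=k|z|^4$, with $k$ so large that $\omega_u(|z|)\le\Theta_0/4+\chi(z)/2$ for all $z$. Below, $C$ denotes constants that are independent of the parameters $N$ and $\delta$.

\medskip
\emph{Step 1. The penalized problem.}
A \emph{configuration} consists of a time $t\in[0,T)$, a point $x$, and finitely many points $y_i$ with weights $\lambda_i>0$, $\sum_i\lambda_i=1$. Write $\bar y=\sum_i\lambda_iy_i$ and $z=x-\bar y$, and let
\[
\Phi=\frac{u(x,t)-\max_iu(y_i,t)}{b(t)}-\chi(z)-\frac\gamma{T-t}.
\]
By the choice of $\chi$,
\[
\Phi\le\frac{u(\bar y,t)-\max_iu(y_i,t)}{b(t)}+\frac{\Theta_0}4-\frac{\chi(z)}2-\frac\gamma{T-t}.
\]
Since $u_0$ is quasiconvex, the numerator here is nonpositive at $t=0$, and by Lemma \ref{lem:time} it is bounded above. Hence the supremum $\Theta$ of $\Phi$ over all configurations lies in $[\Theta_0,\infty)$. If $\Phi\ge\Theta_0/2$, the numerator is at least $\Theta_0/4+\chi(z)/2$. So there is $d>0$ such that every configuration with $\Phi\ge\Theta_0/2$ satisfies
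\begin{equation}\label{apriori}
t>0,\qquad|z|\le C,\qquad|y_i-\bar y|\ge d\ \text{ for all }i.
\end{equation}

On configurations with exactly $N$ points $y_i$, define for $0\le\delta\le1$
\begin{align*}
\Phi_{N,\delta}={}&\frac{u(x,t)-M(u(y_1,t),\dots,u(y_N,t))}{b(t)}-\chi(z)-\frac\gamma{T-t}\\
&-\Pi(\lambda)-\delta\Big(\langle x\rangle+\sum_i\langle y_i\rangle\Big),
\end{align*}
where $\langle x\rangle=(1+|x|^2)^{1/2}$ and
\[
M(s_1,\dots,s_N)=\frac1N\log\sum_i\exp(Ns_i),\qquad\Pi(\lambda)=\sum_i\lambda_i^2-\frac1{N^2}\sum_i\log\lambda_i.
\]
We have $0\le M-\max_is_i\le(\log N)/N$, and so $\Phi_{N,\delta}\le\Phi-\Pi(\lambda)$.

Given a configuration with $j$ points, repeat each point $\lfloor N/j\rfloor$ or $\lceil N/j\rceil$ times, so as to have $N$ points, and divide its weight equally among the copies. This leaves $\Phi$ unchanged, and $\Pi\to0$ as $N\to\infty$. Hence $\sup\Phi_{N,0}\to\Theta$, and
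\[
\ep_N:=\Theta-\sup\Phi_{N,0}+\frac{1+\log N}N\to0.
\]

Let $N$ be large, and let $\delta>0$ be small depending on $N$. Then $\Phi_{N,\delta}$ attains a maximum $\Theta'\ge\Theta-\ep_N$. From now on $(t,x,y_i,\lambda_i)$ denotes a maximizer. It satisfies \eqref{apriori} and
\begin{equation}\label{small}
\Phi\ge\Theta-\ep_N,\qquad\sum_i\lambda_i^2\le\Pi(\lambda)\le\ep_N.
\end{equation}
Put $r_0=u(x,t)$ and, for $1\le i\le N$,
\[
r_i=u(y_i,t),\quad r=\max_{1\le i\le N}r_i,\quad\bar M=M(r_1,\dots,r_N),\quad\theta_i=\exp(N(r_i-\bar M)).
\]
Then $\sum_i\theta_i=1$ and
\begin{equation}\label{entropy}
r\ge\sum_i\theta_ir_i=\bar M+\frac1N\sum_i\theta_i\log\theta_i\ge\bar M-\ep_N.
\end{equation}
Since $\log s\le s-1$, we also have
\begin{equation}\label{linear}
M(s_1,\dots,s_N)\le\bar M+\sum_if_i(s_i),\qquad f_i(s):=\frac{\theta_i}N\big(\exp(N(s-r_i))-1\big),
\end{equation}
with equality when $s_i=r_i$ for all $i$.

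\medskip
\emph{Step 2. A variation of the weights.}
By \eqref{apriori}, there is a coordinate $j$ with $\sum_i\lambda_i|(y_i-\bar y)_j|\ge d/n$. Let $\sigma_i$ be the sign of $(y_i-\bar y)_j$. Put $\bar\sigma=\sum_i\lambda_i\sigma_i$ and $w=\sum_i\lambda_i\sigma_i(y_i-\bar y)$, so that $|w|\ge d/n$. The numbers $\dot\lambda_i=\lambda_i(\sigma_i-\bar\sigma)/|w|$ satisfy
\[
\sum_i\dot\lambda_i=0,\qquad|\dot\lambda_i|\le C\lambda_i,\qquad e:=\sum_i\dot\lambda_iy_i=\frac w{|w|}.
\]
By \eqref{small} and $1/N\le\ep_N$,
\begin{equation}\label{Pi}
|\dot\lambda|^2+|\nabla\Pi(\lambda)\cdot\dot\lambda|+|\nabla^2\Pi(\lambda)[\dot\lambda]|\le C\ep_N.
\end{equation}
Put $p=b(t)\nabla\chi(z)$. Maximality along $\lambda+s\dot\lambda$ gives
\begin{equation}\label{first}
p\cdot e=b(t)\nabla\Pi(\lambda)\cdot\dot\lambda,\qquad\text{hence}\qquad|p\cdot e|\le C\ep_N.
\end{equation}

\medskip
\emph{Step 3. Semijets.}
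For $v=(\zeta,\xi_1,\dots,\xi_N)\in(\R^n)^{N+1}$, define the linear maps
\[
Sv=e\cdot\Big(\zeta-\sum_i\lambda_i\xi_i\Big),\qquad Rv=\zeta-\sum_i\lambda_i\xi_i-(Sv)e,\qquad Jv=\sum_i\dot\lambda_i\xi_i.
\]
Their operator norms satisfy $|S|,|R|\le\sqrt2$ and $|J|\le C\sqrt{\ep_N}$. We compare the maximizer with the configuration
\[
\big(t',\ x+\zeta,\ y_i+\xi_i,\ \lambda_i+(Sv)\dot\lambda_i\big),
\]
for which $z$ becomes $z+Rv-(Sv)Jv$. By \eqref{linear}, the function
\[
u(x+\zeta,t')-\sum_if_i(u(y_i+\xi_i,t'))-\varphi(v,t')
\]
has a local maximum at $(v,t')=(0,t)$, where
\begin{align*}
\varphi(v,t')=b(t')\Big(&\chi\big(z+Rv-(Sv)Jv\big)+\Pi\big(\lambda+(Sv)\dot\lambda\big)+\frac\gamma{T-t'}\\
&+\delta\langle x+\zeta\rangle+\delta\sum_i\langle y_i+\xi_i\rangle+\Theta'\Big).
\end{align*}
At $(0,t)$ we have $\varphi=r_0-\bar M$. By \eqref{first}, $\nabla_\zeta\varphi=p+O(\delta)$ and $\nabla_{\xi_i}\varphi=-\lambda_ip+O(\delta)$ there. The spatial Hessian is given by
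\begin{align*}
\cA[v]={}&b(t)\nabla^2\chi(z)[Rv]-2(Sv)(p\cdot Jv)\\
&+b(t)\nabla^2\Pi(\lambda)[\dot\lambda]\,(Sv)^2+O(\delta)|v|^2.
\end{align*}
In particular, by \eqref{Pi},
\[
|\cA v|\le C\big(|z|^2|Rv|+\sqrt{\ep_N}\,|Sv|+|p\cdot Jv|+\delta|v|\big),\qquad|\cA|\le C.
\]

Apply \eqref{CI} to $u$ and the functions $-f_i(u)$. The required bound on the time components follows from the equation and (F2). Since $f_i'(r_i)=\theta_i$ and $f_i''(r_i)=N\theta_i$, we obtain
\[
(a_0,p_0,X)\in\ol P{}^{2,+}u(x,t),\qquad(a_i,p_i,X_i)\in\ol P{}^{2,-}u(y_i,t)
\]
with the following properties, where $Y_i:=\theta_i(X_i+Np_i\otimes p_i)$:
\begin{gather}
a_0-\sum_i\theta_ia_i\ge2\Lambda(r_0-\bar M)+\gamma/T^2,\label{time}\\
|p_0-p|+|\theta_ip_i-\lambda_ip|\le C\delta,\qquad|X|+|Y_i|\le C,\label{grad}
\end{gather}
and, for all $v$,
\begin{equation}\label{hess}
\begin{aligned}
X[\zeta]-\sum_iY_i[\xi_i]\le C\Big(&|z|^2|Rv|^2+|p\cdot Jv|\big(|Sv|+|p\cdot Jv|\big)\\
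&+\ep_N|Sv|^2+\delta|v|^2\Big).
\end{aligned}
\end{equation}
Taking $v$ with a single nonzero component and using $|\dot\lambda_i|\le C\lambda_i$, we find
\begin{equation}\label{diag}
X\le C(|z|^2+\ep_N+\delta)I,\qquad Y_i\ge-C(\lambda_i^2+\delta)I.
\end{equation}

\medskip
\emph{Step 4. Freezing the nonlocal term.}
Let $h=r+\ep_N$. By \eqref{small}, $r<h<r_0$ for large $N$, so $h$ lies in the range of $u$. Let $D$ be the convex hull of $\{u(\cdot,t)\le h\}$. Then
\[
H=F(h,\cdot,\cdot,K\cap D)
\]
is admissible. Every $x'\in D$ is a convex combination of points where $u(\cdot,t)\le h$. By the definition of $\Theta$ and \eqref{small},
\[
\frac{u(x',t)-h}{b(t)}-\frac\gamma{T-t}\le\Theta\le\frac{r_0-r}{b(t)}-\chi(z)-\frac\gamma{T-t}+\ep_N.
\]
In view of Lemma \ref{lem:time}, there is a constant $C_1$ such that, for all $t'$ close to $t$,
\begin{equation}\label{sandwich}
\{u(\cdot,t')\le r+\ep_N/2\}\subset D\subset\{u(\cdot,t')<r_0-\chi(z)+C_1\ep_N\}.
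\end{equation}
We insert \eqref{M}, \eqref{sandwich} and (F1) in the viscosity inequalities at points near $(y_i,t)$ and $(x,t)$, and pass to the limiting jets. This gives
\begin{align}
a_i+H(p_i,X_i)&\ge-\Lambda(r_0-r_i+C_1\ep_N)&&\text{if }p_i\ne0,\label{super}\\
a_0+H(p_0,X)&\le\Lambda(r_0-r)&&\text{if }p_0\ne0\text{ and }\chi(z)>C_1\ep_N.\label{sub}
\end{align}

\medskip
\emph{Step 5. Passing to the limit.}
For each $N$, choose a sequence $\delta\to0$ along which the bounded quantities $z,p,e,\lambda,\theta,X,Y_i$ converge. By \eqref{small}, the limit of each $\lambda_i$ is positive. Let $z_N$ be the limit of $z$. There are two cases.

\smallskip
\emph{Case 1: $|z_N|\ge c>0$ along a sequence $N\to\infty$.}
Here $C$ may also depend on $c$. Fix a large $N$ in this sequence. Replacing $y_i$ by $y_i+z$ changes $z$ to $(1-\lambda_i)z$, and so lowers $\chi(z)$ by at least $\lambda_i\chi(z)$. Maximality and \eqref{linear} therefore give
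\[
\lambda_i\chi(z)\le\theta_i\exp(N\omega_u(|z|))+\delta|z|.
\]
Thus the limit of each $\theta_i$ is positive too. By \eqref{grad}, the $p_i$ and $X_i$ converge as $\delta\to0$, and \eqref{super} and \eqref{sub} apply for small $\delta$. By (F2), (F5$'$) and the Arzel\`a--Ascoli theorem, we may assume that the operators $H$ converge locally uniformly to an admissible operator.

We now use the same letters for the limits. Then $p_i=(\lambda_i/\theta_i)p$, $C^{-1}\le|p|\le C$, and $Y_i=\theta_iX_i$ on $p^\perp$. From \eqref{time}, \eqref{super}, \eqref{sub} and \eqref{entropy} we get
\begin{equation}\label{final}
\gamma/T^2\le\sum_i\theta_iH(p_i,X_i)-H(p,X)+C\ep_N.
\end{equation}

Let $e'=P_pe/|P_pe|$. By \eqref{first}, $|e-e'|\le C\ep_N$. Suppose that $\zeta,\xi_i\in p^\perp$ and $\zeta-\sum_i\lambda_i\xi_i=\sigma e'$. For $v=(\zeta+\sigma(e-e'),\xi_1,\dots,\xi_N)$ we have $Rv=0$, $Sv=\sigma$ and $p\cdot Jv=0$. So \eqref{hess} gives
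\[
X[\zeta+\sigma(e-e')]\le\sum_i\theta_iX_i[\xi_i]+C\ep_N\sigma^2.
\]
Since $|X|\le C$ and $\sigma^2\le2|\zeta|^2+2\sum_i\lambda_i|\xi_i|^2$, this implies \eqref{keyhyp} for the direction $e'$ with $\kappa=C\sqrt{\ep_N}$. By \eqref{diag} and \eqref{small}, we also have $\theta_iX_i\ge-C\sqrt{\ep_N}\,\lambda_iI$ on $p^\perp$. Lemma \ref{lem:key} and \eqref{final} now yield
\[
\gamma/T^2\le C\eta+C(1+C_\eta)\sqrt{\ep_N}.
\]
Letting $N\to\infty$ and then $\eta\to0$, we reach a contradiction.

\smallskip
\emph{Case 2: $z_N\to0$ as $N\to\infty$.}
We work with $\delta>0$ small, and put $\alpha_i=C(\lambda_i^2+\delta)/\theta_i$. By \eqref{diag}, the subjets $(a',p',X')$ that approximate $(a_i,p_i,X_i)$ satisfy
\[
X'+Np'\otimes p'\ge-(\alpha_i+o(1))I.
\]
If $p'\ne0$, we freeze the operator as in Step 4 and use Lemma \ref{lem:mu}(iii). If $p'=0$, we use Lemma \ref{lem:mu}(ii) and the fact that $\mu$ is nondecreasing. In the limit we obtain
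\[
-a_i\le\mu(h)+\eta+C'_\eta(|p_i|+\alpha_i)+\Lambda(r_0-r_i+C_1\ep_N).
\]
For $N$ large we have $|p_0|<1$, so Lemma \ref{lem:mu}(i) and \eqref{diag} give
\[
a_0\le-\mu(r_0)+\eta+CC'_\eta(|p_0|+|z|^2+\ep_N+\delta).
\]
Note that $\mu(h)\le\mu(r_0)$, $|p|\le C|z|^2$ and
\[
\sum_i\theta_i(|p_i|+\alpha_i)\le|p|+C(\ep_N+N\delta).
\]
Hence \eqref{time} and \eqref{entropy} lead to
\[
\gamma/T^2\le2\eta+C(1+C'_\eta)(|z|^2+\ep_N+N\delta).
\]
Letting $\delta\to0$, $N\to\infty$ and $\eta\to0$ in this order, we again reach a contradiction.
\end{proof}

\section{Quasiconvexity breaking}\label{sec:nec}

In this section $K$ is compact and (F1), (F2), (F5$'$) hold. We first reduce (Q) to a single concavity property.

\begin{lem}\label{lem:single}
Let $H=F(r,\cdot,\cdot,A)$. Suppose that, for each orthonormal pair $\nu,e$, the function
\[
\Psi(\rho,c,W)=\rho\,H\Big(\frac\nu\rho,\ \frac{W^{-1}}\rho+\frac c{\rho^3}\,\nu\otimes\nu\Big)
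\]
is concave on $(0,\infty)\times\R\times\bS_+(\{\nu,e\}^\perp)$. Then {\rm(Q)} holds at $(r,A)$.
\end{lem}
\begin{proof}
Taking $c=0$ gives (Q2). Fix $W$ and $(\rho_0,c_0)$. By concavity there are $k_1,k_2\in\R$ such that
\[
\Psi(\rho,c,W)\le\Psi(\rho_0,c_0,W)+k_1(\rho-\rho_0)+k_2(c-c_0)\quad\text{for all }\rho,c.
\]
By (F2), $\Psi(\rho,\pm\rho^3,W)\ge-C\rho$ as $\rho\to\infty$. This forces $k_2=0$. So every $c_0$ maximizes $\Psi(\rho_0,\cdot,W)$, and $\Psi$ is independent of $c$.

Now let $X$ be $p$-flat, $\nu=p/|p|$ and $B=P_pXP_p$. Then $B\ge0$ and $Be=0$ for some unit vector $e\perp\nu$, so $B$ is a limit of matrices $|p|W^{-1}$. Hence $H(p,B+\tau\nu\otimes\nu)=H(p,B)$ for all $\tau\in\R$. For each $\alpha>0$ there is $\tau>0$ with
\[
B-\tau\nu\otimes\nu-\alpha I\le X\le B+\tau\nu\otimes\nu+\alpha I.
\]
By (F1) and \eqref{U}, $|H(p,X)-H(p,B)|\le\eta(1+|p|)+C_\eta\alpha$. Letting $\alpha\to0$ and $\eta\to0$ gives (Q1).
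\end{proof}

\begin{lem}[Initial velocity]\label{lem:vel}
Let $u$ be a solution. Suppose that $u_0$ is $C^2$ near $x_0$, that $p=\nabla u_0(x_0)\ne0$, and that $m(\{u_0=r\})=0$, where $r=u_0(x_0)$. Put $F_0=F(r,p,\nabla^2u_0(x_0),K\cap\{u_0<r\})$. Then, for each $\xi\in\R^n$,
\[
u(x_0+t\xi,t)=r+t(p\cdot\xi-F_0)+o(t)\quad\text{as }t\to0+.
\]
\end{lem}
\begin{proof}
As $(x,t)\to(x_0,0)$, the sets $K\cap\{u(\cdot,t)<u(x,t)\}$ and $K\cap\{u(\cdot,t)\le u(x,t)\}$ tend to $K\cap\{u_0<r\}$ in $\cB_K$, by dominated convergence. Given $\eta>0$, let
\[
\psi(x,t)=u_0(x)+\sigma|x-x_0|^2-t(F_0-\eta).
\]
For small $\sigma,\tau>0$, the continuity of $F$ gives
\[
\psi_t+F(u,\nabla\psi,\nabla^2\psi,K\cap\{u(\cdot,t)<u(x,t)\})>0\quad\text{in }B_\sigma(x_0)\times(0,\tau).
\]
After decreasing $\tau$, we have $u\le\psi$ on the parabolic boundary of this cylinder. For $\gamma>0$, the subsolution property shows that $u-\psi-\gamma/(\tau-t)$ has no interior maximum. Hence $u\le\psi$ in the cylinder. Since $\eta$ is arbitrary, this gives the upper bound. The lower bound is symmetric.
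\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
We construct $u_0$ so that its $r$-level set contains a segment along which the normal velocity is not concave.

\medskip
\emph{Step 1. The velocity along a segment.}
By Lemma \ref{lem:single}, for some orthonormal $\nu,e$ the continuous function $\Psi$ violates the midpoint concavity inequality on some segment. Parametrize this segment affinely as $(\rho(s),c(s),W(s))$, $|s|\le\ell$, and extend these functions affinely to $\R$. Let $E=\{\nu,e\}^\perp$ and
\begin{gather*}
X(s)=\frac{W(s)^{-1}}{\rho(s)}+\frac{c(s)}{\rho(s)^3}\,\nu\otimes\nu-\frac{\rho'}{\rho(s)^2}(e\otimes\nu+\nu\otimes e),\\
\cV(s,A')=\rho(s)F(r,\nu/\rho(s),X(s),A').
\end{gather*}
The constant $\rho'$ is $O(1/\ell)$. So we may fix $\ell$ so large that $\rho(s)>0$ and $W(s)>0$ for $|s|\le\ell+1$, and
\begin{equation}\label{nonconc}
2\cV(0,A')<\cV(-\ell,A')+\cV(\ell,A')
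\end{equation}
for all $A'$ close to $A$ in $\cB_K$.

\medskip
\emph{Step 2. The convex set.}
Since $A\in\cC_K$ and $K$ is bounded, there is a strictly convex body $D$ with $K\cap D$ as close to $A$ as we wish. (If $m(A)=0$, take a small ball.) Cut $D$ by a hyperplane orthogonal to $\nu$, slightly below the point of $D$ where $x\cdot\nu$ is largest. Choose as origin a point of this hyperplane in the interior of $D$, and write $x=se+\xi+x_n\nu$ with $\xi\in E$. We can arrange that the cap $D\cap\{x_n\ge0\}$ lies in $B_{1/2}$ and that \eqref{nonconc} holds for
\[
A'=K\cap D\cap\{x_n\le0\}.
\]

Subtract from $\cV(\cdot,A')$ its chord over $[-\ell,\ell]$, and let $s_0$ be the largest minimum point of the difference. By \eqref{nonconc}, $|s_0|<\ell$. Translate the parameter of $(\rho,c,W)$ so that $s_0$ becomes $0$. Then $\rho(s)>0$ and $W(s)>0$ for $|s|\le1$, and
\begin{equation}\label{nonconc2}
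2\cV(0,A')<\cV(-\sigma,A')+\cV(\sigma,A')
\end{equation}
for all small $\sigma>0$. Fix such a $\sigma$ with $\pm\sigma e$ in the interior of $D$.

\medskip
\emph{Step 3. The initial value.}
Let $g+1$ be the gauge function of $D$. Thus $g$ is convex and Lipschitz, grows linearly, and $D=\{g\le0\}$. By compactness, there is $\eta_0>0$ such that $D_0=\{g\le\eta_0\}$ satisfies $D_0\cap\{x_n\ge-\eta_0\}\subset B_1$. For $0<\eta<\min\{\eta_0,\ep\}$ and $|\tau|\le\eta$, let
\[
f(x,\tau)=x_n-\rho(s)\tau+\tfrac12c(s)\tau^2+\max_{\theta\in E,\ |\theta|\le\eta}\big(\theta\cdot\xi-\tfrac12W(s)[\theta]\big).
\]
The function $f(\cdot,\tau)$ is a maximum of affine functions, hence convex. On $D_0\times[-\eta,\eta]$, $f$ is Lipschitz and $|f-x_n|\le C\eta$, with $C$ independent of $\eta$. For small $\eta$ we therefore have
\[
f<0\ \text{ for }x\in D_0\setminus B_1,\qquad\partial_\tau f\le-\tfrac12\min_{|s|\le1}\rho(s)\ \text{ for }x\in\ol{B_1}.
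\]
For $x\in D_0$ define
\[
w(x)=\sup\big(\{-\eta\}\cup\{\tau\in[-\eta,\eta]:f(x,\tau)>0\}\big).
\]
By the properties just listed, $w$ is Lipschitz on $D_0$, and $\{w\le\tau\}=D_0\cap\{f(\cdot,\tau)\le0\}$ for $-\eta\le\tau<\eta$. Set
\[
u_0=r+\max\{w,g\}\ \text{ in }D_0,\qquad u_0=r+g\ \text{ outside }D_0.
\]
Since $|w|\le\eta<\eta_0$, the function $u_0$ is Lipschitz, $u_0\ge r-\ep$, and $u_0$ grows linearly. The set $\{u_0\le r+\tau\}$ is empty for $\tau<-\eta$, equals $\{g\le\tau\}\cap\{f(\cdot,\tau)\le0\}$ for $-\eta\le\tau<\eta$, and equals $\{g\le\tau\}$ for $\tau\ge\eta$. So $u_0$ is quasiconvex.

The set $\{u_0=r\}$ lies in the union of $\partial D$ and the graph $\{f(\cdot,0)=0\}$, so it is null. Moreover, $A_\eta=K\cap\{u_0<r\}$ tends to $A'$ as $\eta\to0$. Fix $\eta$ so small that \eqref{nonconc2} holds with $A_\eta$ in place of $A'$.

\medskip
\emph{Step 4. Loss of quasiconvexity.}
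At the points $se$ with $|s|\le\sigma$ we have $w=0>g$. Near them, $u_0=r+w$, and $w$ is the smooth solution of
\[
\rho(s)w=x_n+\tfrac12c(s)w^2+\tfrac12W(s)^{-1}[\xi].
\]
Differentiation gives $\nabla u_0(se)=\nu/\rho(s)$ and $\nabla^2u_0(se)=X(s)$. By Lemma \ref{lem:vel}, every solution satisfies
\[
u(se+tv\nu,t)=r+\frac t{\rho(s)}\big(v-\cV(s,A_\eta)\big)+o(t)\qquad(|s|\le\sigma,\ v\in\R).
\]
Choose $v_\pm<\cV(\pm\sigma,A_\eta)$ with $v_0:=(v_++v_-)/2>\cV(0,A_\eta)$. For all small $t>0$, we have $u(\cdot,t)<r$ at the two points $\pm\sigma e+tv_\pm\nu$, while $u(\cdot,t)>r$ at their midpoint $tv_0\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:F5}, (F5$'$) holds. By \cite[Theorem 3.3]{KLM}, each $u_0\in UC(\R^n)$ has a solution in the sense of Definition \ref{def:sol} for every $T$. Theorem \ref{thm:suff} shows that (ii) implies (i), and Theorem \ref{thm:nec} gives the converse.
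\end{proof}

\section{Applications}\label{sec:app}

\subsection{Comparison with the power concavity condition}\label{sec:F7}
For $q>1$ and $\beta=1-1/q$, the operator governing $u^q$ is
\[
G_\beta(s,p,X,A)=qs^\beta F\Big(s^{1/q},\ \frac{p}{qs^\beta},\ \frac{X}{qs^\beta}-\frac{\beta\,p\otimes p}{qs^{\beta+1}},\ A\Big).
\]
Condition (F7) of \cite{KLM} requires, for all large $q$, that $G_\beta$ be concave in $(s,X)$ and that $s^\beta\mu(s^{1/q})$ be concave in $s$. The range of $s$ is printed there as $[c_0,\infty)$. The proof applies the condition to values of $u^q$, so we read it on $[c_0^q,\infty)$. For $c_0\ge1$ the printed version implies this one.

\begin{prop}\label{prop:F7}
Assume {\rm(F1)} and {\rm(F7)}. Let $r\ge c_0$, $p\ne0$ and $A\in\cB_K$. Then $F(r,p,X,A)=F(r,p,P_pXP_p,A)$ for all $X\in\bS^n$, and
\begin{equation}\label{strong}
(\rho,Y)\mapsto\rho F(r,p/\rho,Y/\rho,A)\quad\text{is concave on }(0,\infty)\times\bS^n.
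\end{equation}
In particular, {\rm(Q)} holds at $(r,A)$.
\end{prop}
\begin{proof}
By continuity we may assume $r>c_0$. For $\rho$ in a compact interval of $(0,\infty)$ and $q$ large, the function
\begin{align*}
g_q(\rho,Y)&=\frac{G_\beta(r^q\rho,\ qr^{q-1}p,\ qr^{q-1}Y,\ A)}{qr^{q-1}}\\
&=\rho^\beta F\Big(r\rho^{1/q},\ \rho^{-\beta}p,\ \rho^{-\beta}\Big(Y-\frac{q-1}{r\rho}\,p\otimes p\Big),\ A\Big)
\end{align*}
is concave. Restrict it to the line $\rho=1+\sigma$, $Y=X+(q-1)(1-\sigma)\,p\otimes p/r$. On this line,
\[
Y-\frac{q-1}{r\rho}\,p\otimes p=X-\frac{(q-1)\sigma^2}{r(1+\sigma)}\,p\otimes p.
\]
Given $\tau>0$, compare $\sigma=0$ with $\sigma=\pm\sqrt{\tau r/q}$, and let $q\to\infty$. This gives $F(r,p,X,A)\ge F(r,p,X-\tau p\otimes p,A)$, and (F1) gives the reverse inequality. So $F$ is unchanged when a multiple of $p\otimes p$ is added to $X$. The matrix inequalities in the proof of Lemma \ref{lem:single}, together with (F1) and continuity, then give the first assertion.

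Consequently $g_q$ converges to the function in \eqref{strong}, which is therefore concave. This function is nonincreasing in $Y$, and $W\mapsto W^{-1}$ is convex in the matrix order. Hence (Q2) holds.
\end{proof}

\subsection{First order and quasilinear equations}\label{sec:ql}
Let $F=H(r,p,A)-\tr(a(p)X)$, where $a\ge0$ is bounded and continuous, and suppose that (F1), (F2), (F4), (F5$'$), (F6) hold. Since multiples of $p\otimes p$ are $p$-flat, (Q1) is equivalent to $a(p)p=0$. Replacing $W$ by $kW$ and letting $k\to\infty$ or $k\to0$, we see that (Q2) splits into two conditions:
\begin{gather*}
s\mapsto H(r,s\nu,A)\ \text{ is concave on }(0,\infty),\\
(\rho,W)\mapsto\tr(a(\nu/\rho)W^{-1})\ \text{ is convex}.
\end{gather*}
In particular, a first order equation preserves quasiconvexity exactly when its Hamiltonian is concave along each ray from the origin, for all $r$ and all $A\in\cC_K$.

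As a second order example, the equation
\[
u_t=\Big(\frac{|\nabla u|}{1+|\nabla u|}\Big)^2\tr(P_{\nabla u}\nabla^2u)
\]
preserves quasiconvexity. Indeed, $y^2\tr W^{-1}$ is jointly convex and is nondecreasing in $y\ge0$, while $y=1/(1+\rho)$ is convex in $\rho$. This operator violates \eqref{strong}, and hence (F7).

On the other hand, $u_t-\Delta u+k|\nabla u|^\alpha=0$ violates (Q1) for all $k\in\R$ and $\alpha>0$. By Theorem \ref{thm:nec}, it instantly destroys the quasiconvexity of some positive Lipschitz initial value of linear growth. For $k>0$ and $0<\alpha<1$, this contradicts \cite[Section 5.3]{KLM}. The argument there rests on \cite[Remark 4.4]{KLM}, which bounds the gradient variable of $G_\beta$ by the Lipschitz constant of $u$. That variable stands for $\nabla(u^q)$, which obeys no such bound.

\subsection{Geometric flows}\label{sec:geo}
Let $F=|p|\,V(p/|p|,P_pXP_p/|p|,A)$, so that each level set moves with outward velocity $V$, and keep the assumptions of Section \ref{sec:ql} on $F$. Then (Q1) is automatic, and (Q2) says that $W\mapsto V(\nu,W^{-1},A)$ is concave on each $\bS_+(\{\nu,e\}^\perp)$. In the plane this is no restriction, so every such flow preserves convexity.

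For a higher dimensional example, let $\kappa_1\le\dots\le\kappa_{n-1}$ be the principal curvatures, and let $V=-(\kappa_1+\dots+\kappa_k)$ with $1\le k\le n-1$. This is the Ambrosio--Soner equation \cite{AS} for mean curvature flow in codimension $n-k$. It preserves quasiconvexity if and only if $k=1$ or $k=n-1$.

Indeed, in these two cases the function in (Q2) is $0$ or $-\tr W^{-1}$. For $2\le k\le n-2$ and $0<s<1$, its value at $W=\diag(1\pm s,1\mp s,1,\dots,1)$ is $-(k-2)-1/(1+s)$. This exceeds its value $-(k-1)$ at the midpoint $W=I$. For $k=1$ and $n\ge3$ the operator is not concave in $X$, so (F7) fails although (Q) holds.

\subsection{A non-monotone counterexample}\label{sec:nonmon}
We show that \eqref{nondeg} cannot be omitted from (L). Let $n=2$, $K=[-3,-1]\times[0,1]$ and
\[
F(p,A)=\min\{2|m(A)-1|,\ (p_1)_+\}.
\]
This operator is Lipschitz in $p$ and $A$. It satisfies (Q) and all of (F1)--(F7) except (F4). Let $\phi(0)=0$ and $\phi'(s)=2\min\{|s|,1\}$, and define
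\begin{gather*}
\tau(x)=x_1+(1-|x_2|)_+\min\{(x_1)_+,1\},\qquad v(x,t)=(x_1-t)_+-(t-\tau(x))_+,\\
g(x)=\max\{-1,\ -x_1-2,\ |x_2|-2\},\qquad U=\max\{v,g\},\qquad u=2+\phi(U).
\end{gather*}
The function $u$ is Lipschitz and coercive in space, and $u\ge1$. Its initial value is quasiconvex, since $U(\cdot,0)=\max\{x_1,g\}$ is convex. For $0<t\le1$, however,
\[
U((2t/3,0),t)=0>-t/3=U((2t/3,\pm1),t),
\]
so $u(\cdot,t)$ is not quasiconvex.

Let us check that $u$ is a solution. At points where $U=0$, the function $u$ is differentiable with zero differential, and the equation holds. On $K$ we have $U=-x_1-2$. Hence $2|m(A)-1|=\phi'(s)$ for both $A=K\cap\{U<s\}$ and $A=K\cap\{U\le s\}$. At points where $U\ne0$, the equation is therefore equivalent to
\[
U_t+\min\{1,(U_{x_1})_+\}=0.
\]

Let $\psi$ touch $U$ from above at such a point. If $U=v$ there, then $v_t=-1$ nearby, and so $\psi_t=-1$. If $U=g$ there, then $\psi_t=0$ and $\psi_{x_1}\le0$. In both cases the subsolution inequality holds.

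Now let $\psi$ touch $U$ from below. If $x_1\le-1$, then $U=g$ nearby, and so $\psi_t=0$. In $\{x_1>-1\}$, the function $U$ is $1$-Lipschitz in $t$ and nondecreasing in the direction $\partial_{x_1}+\partial_t$. There we get $\psi_t\ge-1$ and $\psi_t+\psi_{x_1}\ge0$. In both cases the supersolution inequality holds.

Finally, $m(K\cap\{|u(\cdot,t)-2|<\ep\})=2\sqrt\ep$ for $0<\ep<1$. Thus \eqref{nondeg} is the only part of (L) that fails.

\end{document}
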